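\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathsf H}
\newcommand{\ha}{\mathsf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\Da}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\pO}{p_\Omega}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Schatten classes on Hardy spaces of tube domains]{Sharp Schatten class criteria for three operators on Hardy spaces of tube domains over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35, 47B10, 32A35, 32M15}
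\keywords{Hardy space, Hankel operator, Toeplitz operator, Ces\`aro-type operator, Schatten class, Besov space, symmetric cone}

\begin{abstract}
We find the exact upper range of the theorems of Luecking and Peller on the Hardy space of the tube over an irreducible symmetric cone of dimension $n$ and rank $r\ge2$. Luecking's Schatten class criterion for Toeplitz operators holds if and only if $p<\frac{2n-r}{n-r}$. For $p\ge1$, the Besov space criterion for Hankel and Ces\`aro-type operators holds if and only if $p<2\,\frac{2n-r}{n-r}$. For Lorentz cones we also characterize the Schatten class membership of the three operators for all larger finite exponents.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be an irreducible symmetric cone in $\R^n$, with rank $r\ge 2$ and determinant $\Da$ (see \cite{FK}), and let $\D=\R^n+i\Omega$. The cones of rank two are the Lorentz cones
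$$\Lambda_n=\{y\in\R^n:\ y_1>(y_2^2+\dots+y_n^2)^{1/2}\},\qquad n\ge3,$$
and positive definite matrices give examples in every rank. For $z=x+iy\in\D$ put
$$dV_\nu(z)=\Da^{\nu-\frac nr}(y)\,dx\,dy,\qquad d\la(z)=\Da^{-\frac{2n}r}(y)\,dx\,dy .$$
The holomorphic functions in $L^p(dV_\nu)$ form the Bergman space $A^p_\nu$. The Hardy space $H^2=H^2(\D)$ consists of the holomorphic functions with $\sup_{y\in\Omega}\int|F(x+iy)|^2dx<\infty$. We ask when the following three operators belong to the Schatten class $\Sch_p$ of $H^2$.

\smallskip
A positive Borel measure $\mu$ on $\D$ is a Carleson measure if $H^2$ embeds continuously in $L^2(\mu)$. Its \emph{Toeplitz operator} is then defined by $\langle T_\mu F,G\rangle=\int F\overline G\,d\mu$. Thus $T_\mu\in\Sch_p$ means that the Carleson embedding is in $\Sch_{2p}$.

Let $\Box$ be the differential operator with $\Box e^{i(z|\xi)}=\Da(\xi)e^{i(z|\xi)}$. For $b$ holomorphic on $\D$, the \emph{Ces\`aro-type operator} $T_b$ of Nana and Sehba \cite{NS} is given by
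$$\Box^n(T_bf)=f\,\Box^nb .$$
This equation has at most one solution $T_bf$ in $H^2$. We write
$$b^\sharp(z)=\Da^n(y)\,\Box^nb(z).$$
The Besov space $\B^p$ of \cite{BBGRS} consists of the holomorphic $b$, taken modulo the kernel of $\Box^n$, for which $b^\sharp\in L^p(d\la)$. It is contained in the Bloch space $\B^\infty$.

Finally, the pairing
$$[F,b]=\int_\D\Box^nF\;\overline{\Box^nb}\;dV_{2n}$$
is a constant multiple of the scalar product when $F,b\in H^2$. It also makes sense when $b\in\B^\infty$ and $\Box^nF\in A^1_n$. For $b\in\B^\infty$ we say that the (small) \emph{Hankel operator} $\Ha_b$ is bounded if there is a bounded bilinear form on $H^2\times H^2$ such that
$$\Ha_b(f,g)=[fg,b]\qquad\text{whenever }\Box^n(fg)\in A^1_n .$$
We identify a form with the operator that it induces. The assumption $b\in\B^\infty$ is necessary for boundedness, see \eqref{eq:recover}.

\smallskip
In one variable the answer is classical. It is due to Luecking \cite{Lu}, Peller \cite{Pe}, and Aleman and Siskakis \cite{AS}.

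\begin{theorem}\label{th:classical}
The following assertions hold on the Hardy space of the unit disc.
\begin{itemize}
\item[(a)] For $0<p<\infty$, $T_\mu\in\Sch_p$ if and only if $\sum_j\big(\mu(B_j)/(1-|z_j|)\big)^p<\infty$, where the $B_j$ are the hyperbolic discs of a lattice $\{z_j\}$.
\item[(b)] For $1<p<\infty$, the Hankel operator with analytic symbol $b$ is in $\Sch_p$ if and only if $b$ is in the analytic Besov space $\B^p$. The same is true of $f\mapsto\int_0^zfb'$.
\end{itemize}
\end{theorem}

On the Bergman spaces $A^2_\nu$ of $\D$ the analogous statements hold with no upper restriction on $p$. We refer to \cite{NS,CP} for Toeplitz and Ces\`aro-type operators and to \cite{S} for Hankel operators. Much less is known about the Hardy space, whose Carleson measures are not understood \cite{BS}. To our knowledge, Peller's theorem on $H^2(\D)$ was available only for $1\le p\le2$, a range that goes back to Bonami and Peloso (see \cite{S}). Following Peng's work on the disc \cite{Peng}, Bampouras and Perfekt \cite{BP} obtain the range $1\le p\le2$ for Paley--Wiener spaces of a large class of convex sets. They go beyond it for products of half-lines and for smooth bounded sets of positive curvature.

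\smallskip
We show that in higher rank there is a finite critical exponent,
$$\pO=\frac{2n-r}{n-r}.$$
\begin{itemize}
\item Luecking's condition characterizes $T_\mu\in\Sch_p$ for $0<p<\pO$. For $p\ge\pO$ it does not even imply that $\mu$ is a Carleson measure (Theorem \ref{th:toep}).
\item For $1\le p<2\pO$, each of the conditions $\Ha_b\in\Sch_p$ and $T_b\in\Sch_p$ is equivalent to $b\in\B^p$. For $p\ge2\pO$ the space $\B^p$ contains symbols of unbounded operators of both kinds (Theorems \ref{th:ces} and \ref{th:hankel}).
\item On Lorentz cones, membership in $\Sch_p$ for all remaining finite exponents is characterized, for the three operators, by a summability condition on Carleson boxes, or equivalently by a Berezin transform (Theorems \ref{th:toepL} and \ref{th:hankelL}).
\end{itemize}
On the tube over $\Lambda_3$, for instance, Peller's theorem holds for $1\le p<8$ and fails for $p\ge8$. When $r\ge3$ and $p$ is at or above the critical exponent we obtain only necessary conditions. We do not characterize boundedness.

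\smallskip
We interpolate in a family of weighted operators. This idea is familiar from \cite{Pe,JP,Peng,BP}, and from \cite{FS} in restriction theory. For Hankel operators, the usual endpoints $\Sch_2$ and $\Sch_\infty$ lead only to $p<2n/(n-r)$. The main new point is an $\Sch_4$ estimate for weights below that of the Hardy space (Proposition \ref{prop:S4}). We prove it by comparing the Berezin transforms of three different weights through the formula of Unterberger and Upmeier \cite{UU}. For large exponents on Lorentz cones we use the realization of $\D$ as a Siegel domain of the third kind, in the sense of Pyatetskii-Shapiro. A similar breakdown of the classical criteria occurs on weighted Dirichlet spaces of the disc, as shown by Pau and Pel\'aez \cite{PP}.

\smallskip
Section 2 collects the tools. Section 3 treats Toeplitz and Ces\`aro-type operators, Section 4 Hankel operators, and Section 5 large exponents on Lorentz cones.

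\smallskip
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the cone and on fixed parameters, and $A\simeq B$ if $A\lesssim B\lesssim A$. The letter $\kappa$ stands for nonzero constants of the same kind. For a function on $\D$, $\|\cdot\|_p$ is the norm of $L^p(d\la)$. The bounded measurable functions with compact support in $\D$ form the space $L^\infty_c$. Throughout,
$$\varrho=\frac nr-\frac12,\qquad M=n+\frac nr .$$
Note that $n>2\varrho$, that $\pO>2$, and that the conjugate exponent of $\pO$ is $\pO'=2\varrho r/n=2-r/n$.

\section{Preliminary results}

\subsection{Symmetric cones and Bergman metric}
The facts in this subsection and the next are standard, see \cite{FK,BBGNPR,BBGRS}. Let $e$ be the identity of the Jordan algebra of $\Omega$, and put
$$K_s(z,w)=\Da^{-s}\Big(\frac{z-\bar w}{2i}\Big),\qquad \Phi(z,w)=\Da(\im z)\Da(\im w)|K_2(z,w)|\le1 .$$
The maps $\gamma z=Az+x_0$, with $x_0\in\R^n$ and $A$ in the identity component of the group of $\Omega$, act transitively on $\D$. We call them affine automorphisms. They preserve $\la$, $\Phi$ and the Bergman distance. With $\chi=\Da(Ae)$ we have $\Da(Az)=\chi\Da(z)$ and $\Box(F\circ\gamma)=\chi\,(\Box F)\circ\gamma$, and $U_\gamma F=\chi^{n/2r}F\circ\gamma$ is unitary on $H^2$.

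Fix $\delta\in(0,1)$ and a $\delta$-lattice $\{z_j=x_j+iy_j\}$. The Bergman balls $B_j=B_\delta(z_j)$ cover $\D$, and the balls $B_j^*=B_{2\delta}(z_j)$ have finite overlap. By Kor\'anyi's lemma \cite{BIN}, $\Da(\im z)$ and $|K_s(z,w)|$ change by at most a bounded factor when $z$ moves a bounded Bergman distance. For $F$ holomorphic and $0<p<\infty$ we have the mean value inequality
\begin{equation}\label{eq:mean}
\sup_{B_j}|F|^p\lesssim\int_{B_j^*}|F|^p\,d\la .
\end{equation}

\begin{lemma}[{\cite[Lemma 3.20]{BBGNPR}}]\label{lem:int}
The integral
$$\int_\D\Da^s(\im z)\,\Da^t(\im w)\,|K_{s+t}(z,w)|\,d\la(w)$$
does not depend on $z$. It is finite if and only if $s>\frac nr-1$ and $t>2\varrho$.
\end{lemma}

By Kor\'anyi's lemma this integral is comparable to the corresponding sum over $w=z_j$. In particular
\begin{equation}\label{eq:div}
\{\Phi^{n/r}(z_j,ie)\}_j\notin\ell^{q}\qquad\text{for }q\le\pO' .
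\end{equation}

\subsection{Hardy and Bergman spaces}
For $\re s,\re t>\frac nr-1$,
\begin{align}
\int_\Omega e^{i(z|\xi)}\Da^{s-\frac nr}(\xi)\,d\xi&=\Gamma_\Omega(s)\,\Da^{-s}(z/i),\label{eq:gamma}\\
\int_{\Omega\cap(\zeta-\Omega)}\Da^{s-\frac nr}(\xi)\Da^{t-\frac nr}(\zeta-\xi)\,d\xi&=\frac{\Gamma_\Omega(s)\Gamma_\Omega(t)}{\Gamma_\Omega(s+t)}\,\Da^{s+t-\frac nr}(\zeta).\label{eq:beta}
\end{align}
For real $s>\frac nr-1$ define unit vectors of $L^2(\Omega)$ by
$$e^s_z(\xi)=2^{rs/2}\,\Gamma_\Omega(s)^{-1/2}\,\Da^{\frac s2}(y)\,\Da^{\frac12(s-\frac nr)}(\xi)\,e^{-i(\bar z|\xi)},$$
and put $W_sf(z)=\langle f,e^s_z\rangle$. By \eqref{eq:gamma}, $|\langle e^s_w,e^s_z\rangle|^2=\Phi^s(z,w)$.

By the Paley--Wiener theorem, $f\mapsto\Da^{-n/2r}(y)W_{n/r}f$ identifies $L^2(\Omega)$ with $H^2$. We normalize the norm of $H^2$ so that this map is unitary. The vector $e_z^{n/r}$ then corresponds to the normalized Szeg\H o kernel
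$$k_z=\Da^{n/2r}(y)K_{n/r}(\cdot,z).$$
The Paley--Wiener theorem for Bergman spaces gives
\begin{equation}\label{eq:frame}
\|W_sf\|_2=\kappa\|f\|_{L^2(\Omega)}\qquad\text{for }s>2\varrho,
\end{equation}
and shows that $\Box^n$ is a multiple of a unitary map from $H^2$ onto $A^2_{2n}$.

The operator $\Box^n$ maps the holomorphic functions on $\D$ onto themselves, and $\Box^nK_M(\cdot,w)=\kappa K_{n+M}(\cdot,w)$. This last function is in $A^1_n$ by Lemma \ref{lem:int}. If $G\in A^1_n$, or if $G=\Box^nb$ with $b\in\B^\infty$, then
\begin{equation}\label{eq:repro}
G(z)=\kappa\int_\D K_{n+M}(z,w)\,G(w)\,dV_{2n}(w).
\end{equation}
Indeed the integral converges absolutely, and a Cayley transform sending $z$ to $0$ turns \eqref{eq:repro} into the mean value property on a circled domain.

If $f,g\in H^2$ correspond to functions in $C_c^\infty(\Omega)$, then $\Box^n(fg)\in A^1_n$. Hence the form $\Ha_b$ is unique when it exists.

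\subsection{Schatten classes and Berezin transform}
Here $\Sch_\infty$ denotes the bounded operators. Let $N(t,A)$ be the number of singular values of $A$ larger than $t$. Then
$$\|A\|_{\Sch_p}^p=p\int_0^\infty t^{p-1}N(t,A)\,dt,\qquad N(2t,A+A')\le N(t,A)+N(t,A').$$
The function $N(t,\cdot)$ is monotone on positive operators, and $\|\cdot\|_{\Sch_p}^p$ is subadditive for $p\le1$. We use complex interpolation in the scale $\Sch_p$, $1\le p\le\infty$, including Stein's version for analytic families of at most exponential growth \cite{GK}.

Let $\Pi^s_z$ be the orthogonal projection onto $e^s_z$. For $\phi\in L_c^\infty$ put
$$T^s[\phi]=\int_\D\phi(z)\,\Pi^s_z\,d\la(z),\qquad \mathbf B_s\phi(z)=\int_\D\Phi^s(z,w)\phi(w)\,d\la(w).$$
It follows from the definitions that
\begin{equation}\label{eq:TB}
\langle T^s[\phi]e^s_z,e^s_z\rangle=\mathbf B_s\phi(z),\qquad \|T^s[\phi]\|_{\Sch_2}^2=\langle\mathbf B_s\phi,\phi\rangle_{L^2(d\la)} .
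\end{equation}
The Helgason--Fourier transform $\phi\mapsto\widehat\phi$ is a unitary map of $L^2(d\la)$ onto another $L^2$ space. It turns an invariant integral operator into multiplication by the spherical transform of its kernel, a function of a parameter $\tau\in\R^r$ \cite{He}.

\begin{lemma}\label{lem:UU}
For $s>\varrho$ the operator $\mathbf B_s$ is bounded on $L^2(d\la)$, with multiplier
$$m_s(\tau)=C\,\Gamma_\Omega(s)^{-2}\prod_{j=1}^r\Gamma(s-\varrho+i\tau_j)\,\Gamma(s-\varrho-i\tau_j).$$
Moreover $m_s\,m_{3s}\simeq m_{2s}^2$ on $\R^r$.
\end{lemma}

\begin{proof}
Let $\varphi_\tau$ be the spherical functions. For $s>2\varrho$, the identity $\int\Phi^s(\cdot,ie)\varphi_\tau\,d\la=m_s(\tau)$ is the theorem of Unterberger and Upmeier \cite{UU}. For $\tau=0$ the integral is the Laplace transform, in $s$, of a positive measure, and $m_s(0)$ is holomorphic for $\re s>\varrho$. By Landau's theorem the integral converges for $s>\varrho$. Since $|\varphi_\tau|\le\varphi_0$, the identity persists for these $s$ and all $\tau$. For the same reason, the multipliers of the kernels $\Phi^s$ truncated at distance $R$ converge uniformly to $m_s$ as $R\to\infty$, and $m_s\le m_s(0)$. This proves the first assertion. The second follows from Stirling's formula, $|\Gamma(a+it)|^2\simeq(1+|t|)^{2a-1}e^{-\pi|t|}$ for fixed $a>0$.
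\end{proof}

For a bounded operator $A$ on $H^2$ and a positive measure $\mu$ on $\D$ we put
$$\widetilde A(z)=\langle Ak_z,k_z\rangle,\qquad\tilde\mu(z)=\int_\D|k_z|^2d\mu,\qquad\hat\mu_j=\frac{\mu(B_j)}{\Da^{n/r}(y_j)} .$$
We regard $T[\phi]=T^{n/r}[\phi]$ as an operator on $H^2$.

\section{Schatten class membership of Toeplitz and Ces\`aro-type operators}

\subsection{Toeplitz operators}
For $2<p<\pO$ set
\begin{equation}\label{eq:s0}
\theta=1-\frac2p,\qquad s_0=\frac n{r(1+\theta)},\qquad s_1=2s_0 .
\end{equation}
Then $(1-\theta)s_0+\theta s_1=\frac nr$, and the inequality $p<\pO$ says exactly that $s_0>\varrho$.

\begin{proposition}\label{prop:T}
If $1\le p<\pO$, then $\|T[\phi]\|_{\Sch_p}\lesssim\|\phi\|_p$ for all $\phi\in L^\infty_c$.
\end{proposition}

\begin{proof}
The case $p=1$ is the triangle inequality. By \eqref{eq:TB} and Lemma \ref{lem:UU}, $\|T^s[\phi]\|_{\Sch_2}\lesssim\|\phi\|_2$ for $s>\varrho$. Taking $s=\frac nr$ and interpolating gives $1\le p\le2$. By \eqref{eq:frame}, $\|T^s[\phi]\|_{\Sch_\infty}\lesssim\|\phi\|_\infty$ for $s>2\varrho$.

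Now let $2<p<\pO$. For $s_0\le\re\sigma\le s_1$ consider the operator on $L^2(\Omega)$ with kernel
$$\big(\Da(\xi)\Da(\eta)\big)^{\frac12(\sigma-\frac nr)}\int_\D\phi(z)\,\Da^\sigma(y)\,e^{-i(\bar z|\xi)+i(z|\eta)}\,d\la(z).$$
This is a bounded analytic family of trace class operators. For $\sigma=s+it$ it equals $\kappa\,U_t\,T^s[\Da^{it}(y)\phi]\,U_t$, where $\kappa$ depends only on $s$, and $U_t$ is the unitary operator of multiplication by $\Da^{it/2}$. We therefore have an $L^2\to\Sch_2$ bound on $\re\sigma=s_0$ and an $L^\infty\to\Sch_\infty$ bound on $\re\sigma=s_1$. Interpolation gives the $L^p\to\Sch_p$ bound at $\sigma=\frac nr$.
\end{proof}

Since $\int\widetilde A\phi\,d\la=\Tr(A\,T[\phi])$, duality gives the following.

\begin{corollary}\label{cor:ber}
If $\pO'<p<\infty$, then $\|\widetilde A\|_p\lesssim\|A\|_{\Sch_p}$.
\end{corollary}

\begin{theorem}\label{th:toep}
Let $\mu$ be a positive Borel measure on $\D$ and let $0<p<\pO$. The following assertions are equivalent.
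\begin{itemize}
\item[(i)] $T_\mu\in\Sch_p(H^2)$.
\item[(ii)] $\{\hat\mu_j\}\in\ell^p$.
\end{itemize}
If moreover $p>\pO'$, they are equivalent to
\begin{itemize}
\item[(iii)] $\tilde\mu\in L^p(d\la)$.
\end{itemize}
For $\pO\le p<\infty$ we still have {\rm(i)$\Rightarrow$(iii)$\Rightarrow$(ii)}, but there is a measure satisfying {\rm(ii)} that is not a Carleson measure.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). By \eqref{eq:mean}, as quadratic forms,
$$T_\mu\le C\sum_j\hat\mu_j\,T[1_{B_j^*}].$$
For $1\le p<\pO$, Proposition \ref{prop:T} and the finite overlap give
\begin{equation}\label{eq:upper}
\|T_\mu\|_{\Sch_p}^p\lesssim\sum_j\hat\mu_j^p .
\end{equation}
The operators $T[1_{B_j^*}]$ are unitarily equivalent to each other, and they lie in every $\Sch_p$. To see the latter, cover $B_j^*$ by finitely many polydiscs whose doubles are relatively compact in $\D$. Taylor polynomials of degree $m$ then approximate the restriction map $H^2\to L^2(B_j^*)$, with exponentially small error, by operators of rank $O(m^n)$. By subadditivity, \eqref{eq:upper} also holds for $p<1$.

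\smallskip
(i)$\Rightarrow$(ii), for every $0<p<\infty$. Let $t>0$, and let $J$ be a set of $m$ indices with $\hat\mu_j>t$. Put $\mu'=\sum_{j\in J}\hat\mu_j^{-1}\mu|_{B_j}$ and $A=T_{\mu'}$. Then $tA\le CT_\mu$ and
$$\Tr A=\int\Da^{-n/r}(y)\,d\mu'\simeq m .$$
The averages of $\mu'$ are bounded, and only $O(m)$ of them are nonzero. So \eqref{eq:upper} with exponents $\frac12$ and $2$ gives $\Tr A^{1/2}\lesssim m$ and $\Tr A^2\lesssim m$. Splitting the eigenvalues of $A$ at $\varepsilon$, we find
$$m\lesssim\Tr A\lesssim\varepsilon^{1/2}m+\big(m\,N(\varepsilon,A)\big)^{1/2}.$$
For a small fixed $\varepsilon$ this gives $m\lesssim N(\varepsilon,A)\le N(\varepsilon t/C,T_\mu)$. Thus $\#\{j:\hat\mu_j>t\}\lesssim N(\varepsilon t/C,T_\mu)$. Integrating against $t^{p-1}dt$ yields (ii).

\smallskip
The implication (i)$\Rightarrow$(iii) for $p>\pO'$ is Corollary \ref{cor:ber}. The implication (iii)$\Rightarrow$(ii) holds because $\hat\mu_j\lesssim\tilde\mu$ on $B_j$.

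\smallskip
Finally let $p\ge\pO$. By \eqref{eq:div} there is a nonnegative sequence $a\in\ell^p$ with $\sum a_j\Phi^{n/r}(z_j,ie)=\infty$. The measure $\mu=\sum a_j\Da^{n/r}(y_j)\delta_{z_j}$ satisfies (ii), and $\int|k_{ie}|^2d\mu=\infty$.
\end{proof}

\subsection{Ces\`aro-type operators}
Associate with $b$ the measure
$$d\mu_b=|\Box^nb|^2dV_{2n}=|b^\sharp|^2\,dV_0=|b^\sharp|^2\Da^{n/r}(y)\,d\la .$$
Since $\Box^n$ is a multiple of a unitary map from $H^2$ onto $A^2_{2n}$, the operator $T_b$ is bounded exactly when $\mu_b$ is a Carleson measure, and then
\begin{equation}\label{eq:cestoep}
T_b^*T_b=\kappa\,T_{\mu_b}.
\end{equation}
For a finitely supported sequence $a$, define a symbol $b_a$ by
$$\Box^nb_a=\sum_ja_j\,\Da^M(y_j)\,K_{n+M}(\cdot,z_j).$$
Then
\begin{equation}\label{eq:atoms}
\|b_a^\sharp\|_p\lesssim\|a\|_{\ell^p},\qquad1\le p\le\infty .
\end{equation}
This follows from Lemma \ref{lem:int} for $p=1$ and $p=\infty$, and by interpolation in between.

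\begin{theorem}\label{th:ces}
Let $b$ be holomorphic on $\D$. If $0<p<2\pO$, then $T_b\in\Sch_p(H^2)$ if and only if $b\in\B^p$. If $2\pO\le p<\infty$, the condition $b\in\B^p$ is necessary, but it does not imply that $T_b$ is bounded.
\end{theorem}

\begin{proof}
The averages of $\mu_b$ are comparable to $\int_{B_j}|b^\sharp|^2d\la$. Applying \eqref{eq:mean} with exponents $2$ and $p$, we get
$$\sum_j\Big(\int_{B_j}|b^\sharp|^2d\la\Big)^{p/2}\simeq\sum_j\sup_{B_j}|b^\sharp|^p\simeq\|b^\sharp\|_p^p .$$
So all but the last claim follow from \eqref{eq:cestoep} and Theorem \ref{th:toep}.

Let $p\ge2\pO$, and suppose that $T_b$ is bounded for every $b\in\B^p$. The closed graph theorem gives
$$\int_\D|b^\sharp|^2\,\Phi^{n/r}(\cdot,ie)\,d\la=\kappa\|T_bk_{ie}\|^2\lesssim\|b^\sharp\|_p^2 .$$
Apply this to $b_a$, with $a_j$ replaced by $\pm a_j$, and average over the signs. The $j$th term of $b_a^\sharp$ has modulus $\simeq|a_j|$ on $B_j$. Together with \eqref{eq:atoms} this gives
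\begin{equation}\label{eq:false}
\sum_j|a_j|^2\,\Phi^{n/r}(z_j,ie)\lesssim\|a\|_{\ell^p}^2 ,
\end{equation}
which contradicts \eqref{eq:div} because $(p/2)'\le\pO'$.
\end{proof}

\section{Schatten class membership of Hankel operators}

\subsection{Weighted Hankel operators}
For $s,t>\frac nr-1$ and $f\in L^2(\Omega)$ put
$$\iota_{s,t}f(\xi,\eta)=\kappa\Big(\frac{\Da^{s-\frac nr}(\xi)\,\Da^{t-\frac nr}(\eta)}{\Da^{s+t-\frac nr}(\xi+\eta)}\Big)^{1/2}f(\xi+\eta).$$
By \eqref{eq:beta} we can choose $\kappa>0$ so that $\iota_{s,t}$ is an isometry from $L^2(\Omega)$ into $L^2(\Omega\times\Omega)$. Then
\begin{equation}\label{eq:iota}
\iota_{s,t}\,e_z^{s+t}=e^s_z\otimes e^t_z .
\end{equation}
For $\re\sigma>\frac nr-1$, let $\mathcal K_\sigma f$ be the Hilbert--Schmidt operator on $L^2(\Omega)$ with kernel
$$\big(\Da(\xi)\Da(\eta)\big)^{\frac12(\sigma-\frac nr)}\,\Da^{\frac n{2r}-\sigma}(\xi+\eta)\,f(\xi+\eta).$$
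For real $\sigma=s$ this kernel is a constant multiple of $\iota_{s,s}f$.

\begin{proposition}\label{prop:S4}
The following assertions hold for $f\in L^2(\Omega)$.
\begin{itemize}
\item[(i)] If $s>\varrho$, then $\|\mathcal K_sf\|_{\Sch_4}\lesssim\|W_{2s}f\|_4$.
\item[(ii)] If $s>2\varrho$, then $\|\mathcal K_sf\|_{\Sch_\infty}\lesssim\|W_{2s}f\|_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(ii) By \eqref{eq:frame}, $f=\kappa\int W_{2s}f(z)\,e^{2s}_z\,d\la(z)$ weakly. Hence, by \eqref{eq:iota},
$$\langle\iota_{s,s}f,g_1\otimes g_2\rangle=\kappa\int_\D W_{2s}f\;\overline{W_sg_1\,W_sg_2}\;d\la .$$
It remains to apply the Cauchy--Schwarz inequality and \eqref{eq:frame}.

\smallskip
(i) For a trace class operator $A$ on $L^2(\Omega)$, let $\mathcal C(A)$ be the partial trace of $\iota_{s,s}A\,\iota_{s,s}^*$ over the second factor. The map $\mathcal C$ is a contraction on $\Sch_1$, and $\mathcal C(\Pi_z^{2s})=\Pi_z^s$ by \eqref{eq:iota}. Put also
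$$\mathcal N(A)^2=\int_\D\int_\D|\langle Ae_w^{2s},e_z^{2s}\rangle|^2\,\Phi^s(z,w)\,d\la(z)\,d\la(w).$$
Since $\Phi\le1$ and $2s>2\varrho$, \eqref{eq:frame} gives $\mathcal N(A)\lesssim\|A\|_{\Sch_2}$. We claim that
\begin{equation}\label{eq:key}
\|\mathcal C(A)\|_{\Sch_2}\lesssim\mathcal N(A),\qquad A\in\Sch_1 .
\end{equation}

Both sides are continuous seminorms on $\Sch_1$. The operators $T^{2s}[\phi]$, $\phi\in L^\infty_c$, are dense in $\Sch_1$. Indeed, a bounded operator $X$ that annihilates them satisfies $\langle Xe^{2s}_z,e^{2s}_z\rangle=0$ for all $z$, so $\langle Xe^{2s}_w,e^{2s}_z\rangle=0$ for all $z,w$ by analyticity, and $X=0$. We may therefore assume that $A=T^{2s}[\phi]$. Then $\mathcal C(A)=T^s[\phi]$, and by \eqref{eq:TB}
\begin{equation}\label{eq:key1}
\|\mathcal C(A)\|_{\Sch_2}^2=\int m_s|\widehat\phi|^2 .
\end{equation}

Consider $A'=\iota_{2s,s}^*(A\otimes I)\,\iota_{2s,s}$. By \eqref{eq:iota},
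$$\langle A'e^{3s}_w,e^{3s}_z\rangle=\langle Ae^{2s}_w,e^{2s}_z\rangle\,\langle e^s_w,e^s_z\rangle .$$
Applying \eqref{eq:frame} in both variables gives $\|A'\|_{\Sch_2}=\kappa\,\mathcal N(A)$. Taking $w=z$ gives $\langle A'e^{3s}_z,e^{3s}_z\rangle=\mathbf B_{2s}\phi(z)$. Hence, for $\psi\in L^\infty_c$,
$$|\langle\mathbf B_{2s}\phi,\psi\rangle|=\big|\Tr\big(A'\,T^{3s}[\psi]^*\big)\big|\lesssim\mathcal N(A)\,\langle\mathbf B_{3s}\psi,\psi\rangle^{1/2}.$$
The inequality between the outer terms extends to all $\psi\in L^2(d\la)$. Choose $\widehat\psi=1_{\{|\tau|\le R\}}\,m_{2s}m_{3s}^{-1}\,\widehat\phi$ and let $R\to\infty$. We obtain
$$\int\frac{m_{2s}^2}{m_{3s}}\,|\widehat\phi|^2\lesssim\mathcal N(A)^2 .$$
By Lemma \ref{lem:UU} the left side is comparable to \eqref{eq:key1}. This proves \eqref{eq:key}.

Now take $A=\langle\cdot,f\rangle f$ and put $u=|W_{2s}f|^2$. Then $\mathcal C(A)=\kappa\,(\mathcal K_sf)(\mathcal K_sf)^*$ and $|\langle Ae_w^{2s},e_z^{2s}\rangle|^2=u(z)u(w)$. By \eqref{eq:key} and the boundedness of $\mathbf B_s$,
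\[
\|\mathcal K_sf\|_{\Sch_4}^4\lesssim\langle\mathbf B_su,u\rangle\lesssim\|u\|_2^2=\|W_{2s}f\|_4^4 .\qedhere
\]
\end{proof}

\subsection{Hankel operators on the Hardy space}
For $z\in\D$ and $\phi\in L_c^\infty$ define bilinear forms on $H^2$ by
$$\ha_z(f,g)=\Da^M(y)\,\Box^n(fg)(z),\qquad\Ha[\phi]=\int_\D\overline{\phi(z)}\,\ha_z\,d\la(z).$$
With this notation,
\begin{equation}\label{eq:hz}
[fg,b]=\int_\D\overline{b^\sharp(z)}\,\ha_z(f,g)\,d\la(z),\qquad\ha_z(U_\gamma f,U_\gamma g)=\ha_{\gamma z}(f,g).
\end{equation}

\begin{proposition}\label{prop:H}
If $1\le p<2\pO$, then $\|\Ha[\phi]\|_{\Sch_p}\lesssim\|\phi\|_p$ for all $\phi\in L^\infty_c$.
\end{proposition}

\begin{proof}
By Leibniz's rule $\ha_z$ is a bounded form of finite rank, and by \eqref{eq:hz} its trace norm does not depend on $z$. This gives the case $p=1$. By interpolation it suffices to treat $4<p<2\pO$. Let $\theta,s_0,s_1$ be given by \eqref{eq:s0} with $p/2$ in place of $p$, so that $\frac1p=\frac{1-\theta}4$. Put
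$$f(\zeta)=W_{2M}^*\phi(\zeta)=\kappa\,\Da^{n+\frac n{2r}}(\zeta)\int_\D\phi(w)\,\Da^M(\im w)\,e^{-i(\bar w|\zeta)}\,d\la(w).$$
When $H^2$ is identified with $L^2(\Omega)$, the kernel of $\Ha[\phi]$ is a constant times the complex conjugate of the kernel of $\mathcal K_{n/r}f$. So it is enough to estimate the latter operator.

The family $\mathcal K_\sigma f$ is analytic and bounded in $\Sch_2$ for $s_0\le\re\sigma\le s_1$, and
$$\mathcal K_{s+it}f=U_t\,\mathcal K_s(\Da^{-it}f)\,U_t,$$
with $U_t$ as in Proposition \ref{prop:T}. Let $s\in\{s_0,s_1\}$. By \eqref{eq:frame}, $\|W_{2s}(\Da^{-it}f)\|_2\lesssim\|\phi\|_2$. By \eqref{eq:gamma}, $W_{2s}(\Da^{-it}f)(z)$ equals
$$\kappa\,\Gamma_\Omega(s+M-it)\int_\D\phi(w)\,\Da^s(y)\,\Da^M(\im w)\,\Da^{-s-M+it}\Big(\frac{z-\bar w}i\Big)\,d\la(w).$$
The argument of $\Da((z-\bar w)/i)$ is at most $\pi r/2$ in modulus, and $|\Gamma_\Omega(s+M-it)|\le\Gamma_\Omega(s+M)$. Lemma \ref{lem:int} and the Riesz--Thorin theorem therefore give
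$$\|W_{2s}(\Da^{-it}f)\|_q\lesssim e^{\pi r|t|/2}\|\phi\|_q,\qquad2\le q\le\infty .$$
Since $s_0>\varrho$ and $s_1>2\varrho$, Proposition \ref{prop:S4} yields
$$\|\mathcal K_{s_0+it}f\|_{\Sch_4}\lesssim e^{\pi r|t|/2}\|\phi\|_4,\qquad\|\mathcal K_{s_1+it}f\|_{\Sch_\infty}\lesssim e^{\pi r|t|/2}\|\phi\|_\infty .$$
Stein's interpolation theorem gives $\|\mathcal K_{n/r}f\|_{\Sch_p}\lesssim\|\phi\|_p$.
\end{proof}

\begin{theorem}\label{th:hankel}
Let $b\in\B^\infty$ and $1\le p<2\pO$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\Ha_b\in\Sch_p(H^2)$.
\item[(ii)] $b\in\B^p$.
\end{itemize}
Moreover $\|\Ha_b\|_{\Sch_p}\simeq\|b^\sharp\|_p$. For $2\pO\le p<\infty$ we still have {\rm(i)$\Rightarrow$(ii)}, but there is $b\in\B^p$ for which $\Ha_b$ is not bounded.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Let $\phi_m$ be the truncations of $b^\sharp$ to an exhaustion of $\D$ by compact sets. By Proposition \ref{prop:H}, $\Ha[\phi_m]$ converges in $\Sch_p$ to a form of norm $\lesssim\|b^\sharp\|_p$. If $\Box^n(fg)\in A^1_n$, then $\Ha[\phi_m](f,g)\to[fg,b]$ by dominated convergence. So the limit is $\Ha_b$.

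\smallskip
(i)$\Rightarrow$(ii), for every $1\le p<\infty$. The element of $H^2$ corresponding to $e^n_z$ is $g_z=\kappa\Da^{n/2}(y)K_{M/2}(\cdot,z)$. We have $\Box^n(g_z^2)=\kappa\Da^n(y)K_{n+M}(\cdot,z)\in A^1_n$, and \eqref{eq:repro} gives
\begin{equation}\label{eq:recover}
\Ha_b(g_z,g_z)=\kappa\,\overline{b^\sharp(z)} .
\end{equation}
Write $\Ha_b(f,g)=\sum_i\mathsf s_i\langle f,u_i\rangle\langle g,v_i\rangle$, where the $\mathsf s_i$ are the singular values and $\{u_i\}$, $\{v_i\}$ are orthonormal. Since $\|g_z\|=1$, H\"older's inequality gives
$$|\Ha_b(g_z,g_z)|^p\le\sum_i\mathsf s_i^p\,|\langle g_z,u_i\rangle\langle g_z,v_i\rangle| .$$
Integrate against $d\la$ and use \eqref{eq:frame} with $s=n$. This yields $\|b^\sharp\|_p\lesssim\|\Ha_b\|_{\Sch_p}$.

\smallskip
For the last claim, we first show that
\begin{equation}\label{eq:hzlower}
\|\ha_z(f,\cdot)\|\gtrsim|\langle f,k_z\rangle|,\qquad f\in H^2,\ z\in\D .
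\end{equation}
By \eqref{eq:hz} we may take $z=ie$. The function $g(w)=\Da^n(w-ie)K_{2n}(w,ie)$ is in $H^2$, because $|\Da(w-ie)|\le|\Da(w+ie)|$ on $\D$. Its derivatives of order less than $rn$ vanish at $ie$. Also $\Box^ng(ie)\neq0$, since $P(\partial)P>0$ for every nonzero real homogeneous polynomial $P$. Thus $\ha_{ie}(f,g)=\kappa f(ie)$, which proves \eqref{eq:hzlower}.

Let $p\ge2\pO$, and suppose that $\Ha_b$ is bounded for every $b\in\B^p$. By the closed graph theorem, $\|\Ha_b(k_{ie},\cdot)\|\lesssim\|b^\sharp\|_p$. By \eqref{eq:repro}, $\Ha_{b_a}=\kappa\sum_j\bar a_j\ha_{z_j}$. Replace $a_j$ by $\pm a_j$, average over the signs, and use \eqref{eq:atoms}:
$$\sum_j|a_j|^2\,\|\ha_{z_j}(k_{ie},\cdot)\|^2\lesssim\|a\|_{\ell^p}^2 .$$
With \eqref{eq:hzlower} this gives \eqref{eq:false}, which is false.
\end{proof}

\section{Large exponents on tube domains over Lorentz cones}

In this section $r=2$. We use coordinates $z=(z_1,z_2,z')\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$ in which
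$$\Da(z)=z_1z_2-z'\cdot z',\qquad e=(1,1,0),\qquad(z|\xi)=z_1\xi_1+z_2\xi_2+2z'\cdot\xi' .$$
From now on, subscripts on $z$ and $y$ refer to these coordinates.

\subsection{Carleson boxes}
The affine automorphisms $\bn=(\alpha,\beta,t)\in\R^{n-2}\times\R^{n-2}\times\R$ given by
$$\bn z=\big(z_1+2\beta\cdot z'+|\beta|^2z_2+\alpha\cdot\beta+t,\ z_2,\ z'+z_2\beta+\alpha\big)$$
preserve $\Da(z-\bar w)$ and form a Heisenberg group. We give it the Kor\'anyi distance $|\bn_1^{-1}\bn_2|$, where $|\bn|^4=(|\alpha|^2+|\beta|^2)^2+4t^2$. Every $z\in\D$ has a unique expression
$$z=\bn_z\big(ih(z),z_2,0\big),\qquad h(z)=\Da(y)/y_2,$$
and the second component of $\bn_z$ is $\beta=y'/y_2$.

Let $I_0$ be the half-open square with centre $i$ and side $1/100$. Tile the upper half-plane by squares $I_j=\re\zeta_j+\eta_jI_0$, with centres $\zeta_j$ and $\eta_j=\im\zeta_j$, arranged in horizontal rows. Put $\D_j=\{z\in\D:z_2\in I_j\}$. The map $\gamma_jz=\eta_jz+(0,\re\zeta_j,0)$ sends $\D_0$ onto $\D_j$. We have
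\begin{equation}\label{eq:dist}
|\Da(z-\bar w)|\simeq h(z)+h(w)+|\bn_w^{-1}\bn_z|^2,\qquad z,w\in\D_0 .
\end{equation}
Indeed, if $\bn_w^{-1}\bn_z=(\alpha,\beta,t)$, then
$$\frac{\Da(z-\bar w)}{z_2-\bar w_2}=t+i\big(h(z)+h(w)\big)-\frac{|\alpha|^2+(z_2+\bar w_2)\,\alpha\cdot\beta+z_2\bar w_2|\beta|^2}{z_2-\bar w_2}.$$
For $z_2,w_2\in I_0$ the last term, with its sign, differs from $\frac i2(|\alpha|^2+|\beta|^2)$ by at most $\frac14(|\alpha|^2+|\beta|^2)$.

For each $k\in\mathbb Z$ choose a maximal $2^{k/2}$-separated subset of the Heisenberg group. The \emph{Carleson boxes} of generation $k$ in $\D_j$ are the sets
$$Q=\gamma_j\big\{z\in\D_0:\ h(z)\le2^k,\ |\bn^{-1}\bn_z|\le2\cdot2^{k/2}\big\},$$
where $\bn$ runs through that subset. Define $Q^+\subset Q$ by adding the condition $h(z)>2^{k-1}$ inside the braces, and put $|Q|=\eta_j^n2^{kn/2}$. The boxes have the following properties.
\begin{itemize}
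\item[(Q1)] A box of generation $k$ meets a bounded number of boxes of any given generation $k'\ge k$. The sets $Q^+$ have finite overlap.
\item[(Q2)] The pairs $(Q,Q^+)$ are images of one another under affine automorphisms. Each $Q$ is bounded in $\mathbb C^n$ and each $Q^+$ is relatively compact in $\D$. On $Q^+$ we have $\Da^{n/2}(y)\simeq|Q|$.
\item[(Q3)] For $z,w\in\D_j$, $\ |K_{n/2}(z,w)|\lesssim\sum_{Q\subset\D_j}|Q|^{-1}1_Q(z)1_Q(w)$.
\item[(Q4)] For $w\in Q^+$, $\ \mu(Q)/|Q|\lesssim\tilde\mu(w)$.
\end{itemize}
Property (Q1) follows from the doubling property of the Heisenberg group. For (Q2) use the maps $\gamma_j$, $\bn$ and $z\mapsto(2^kz_1,z_2,2^{k/2}z')$. Properties (Q3) and (Q4) reduce to $j=0$ and follow from \eqref{eq:dist}. For (Q3), note that $z$ and $w$ share a box of generation $k$ as soon as $2^k$ exceeds the right side of \eqref{eq:dist}.

\begin{lemma}\label{lem:tree}
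Let $2\le p<\infty$ and let $\mu$ be a finite positive measure with compact support in $\D$. If $L$ is an integral operator on $L^2(\D_j,\mu)$ with $|L(z,w)|\le|K_{n/2}(z,w)|$, then
$$\|L\|_{\Sch_p}^p\lesssim\sum_{Q\subset\D_j}a_Q^p,\qquad a_Q=\frac{\mu(Q)}{|Q|}.$$
\end{lemma}

\begin{proof}
For a family $\mathcal A$ of boxes in $\D_j$, let $P_{\mathcal A}$ be the operator with kernel $\sum_{Q\in\mathcal A}|Q|^{-1}1_Q(z)1_Q(w)$. We first show that
\begin{equation}\label{eq:PA}
\|P_{\mathcal A}\|_{\Sch_p}^p\lesssim\sum_{Q\in\mathcal A}a_Q^p .
\end{equation}
We may assume that $\mathcal A$ is finite. The nonzero eigenvalues of $P_{\mathcal A}$ are those of the Gram matrix $G_{QQ'}=\mu(Q\cap Q')(|Q||Q'|)^{-1/2}$, $Q,Q'\in\mathcal A$. Write $G=G_0+\sum_{l\ge1}(G_l+G_l^*)$, where $G_l$ keeps the entries for which the generation of $Q'$ exceeds that of $Q$ by $l$.

Fix $l$. In the following sums $(Q,Q')$ runs over such pairs. Put $\omega_{QQ'}=\mu(Q\cap Q')/|Q'|$. Then $G_{QQ'}^2\le a_Q\,\omega_{QQ'}$, and by (Q1)
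$$\sum_Q\omega_{QQ'}\lesssim a_{Q'},\qquad\sum_{Q'}\omega_{QQ'}\lesssim2^{-ln/2}a_Q .$$
Each row of $G_l$ has a bounded number of nonzero entries. Hence $G_l^*G_l$ is at most a constant times the diagonal matrix with entries $\sum_QG_{QQ'}^2$. Two applications of H\"older's inequality give
\begin{align*}
\|G_l\|_{\Sch_p}^p&\lesssim\sum_{Q'}\Big(\sum_Qa_Q\,\omega_{QQ'}\Big)^{\frac p2}\lesssim\sum_{Q,Q'}a_{Q'}^{\frac p2-1}a_Q^{\frac p2}\,\omega_{QQ'}\\
&\le\Big(\sum_{Q,Q'}a_{Q'}^{p-1}\omega_{QQ'}\Big)^{\frac{p-2}{2(p-1)}}\Big(\sum_{Q,Q'}a_{Q}^{p-1}\omega_{QQ'}\Big)^{\frac p{2(p-1)}}\lesssim2^{-\frac{lnp}{4(p-1)}}\sum_{Q\in\mathcal A}a_Q^p .
\end{align*}
Taking $p$th roots and summing over $l$ proves \eqref{eq:PA}.

By (Q3) we can write $L=\sum_QL_Q$ with $|L_Q(z,w)|\lesssim|Q|^{-1}1_Q(z)1_Q(w)$. For an even integer $m$, the $m$th power of the $\Sch_m$ norm of an integral operator is the integral of a product of values of its kernel and their conjugates. So \eqref{eq:PA} gives
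$$\Big\|\sum_{Q\in\mathcal A}L_Q\Big\|_{\Sch_m}^m\lesssim\sum_{Q\in\mathcal A}a_Q^m .$$
This settles $p=2$. For $p>2$ take an even $m>p$, and split the boxes according to whether $a_Q>t$. We get
$$N(2t,L)\lesssim t^{-2}\sum_{a_Q>t}a_Q^2+t^{-m}\sum_{a_Q\le t}a_Q^m .$$
Integrating against $t^{p-1}dt$ finishes the proof.
\end{proof}

\subsection{A vector-valued Hardy space}
Let $E=L^2((0,\infty)\times\R^{n-2})$. For $v\in E$ and $z\in\D$ put
$$\E v(z)=\int v(\xi_1,\xi')\exp\Big(i\big(z_1\xi_1+2z'\cdot\xi'+z_2|\xi'|^2/\xi_1\big)\Big)\,d\xi_1\,d\xi' .$$
Thus $\E v(z)=\langle v,\epsilon_z\rangle$ for a vector $\epsilon_z\in E$. A Gaussian integral in $\xi'$ followed by a gamma integral in $\xi_1$ gives
\begin{equation}\label{eq:Ekernel}
\langle\epsilon_w,\epsilon_z\rangle=\kappa\,(z_2-\bar w_2)\,K_{n/2}(z,w).
\end{equation}
Let $F(z)=\int_\Omega f(\xi)e^{i(z|\xi)}d\xi_1d\xi_2d\xi'$ be in $H^2$. Substitute $\xi_2=t+|\xi'|^2/\xi_1$, and let $f_t\in E$ be the resulting slices of $f$. Then $\|F\|^2=\kappa\int_0^\infty\|f_t\|^2dt$ and
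$$F(z)=\E\big(\mathbf F(z_2)\big)(z),\qquad\mathbf F(\zeta)=\int_0^\infty e^{it\zeta}f_t\,dt .$$
Put $R_{j,l}F=\eta_j^{l+1/2}\,\mathbf F^{(l)}(\zeta_j)/l!\in E$. Taylor's formula gives, on a neighbourhood of $\D_j$,
\begin{equation}\label{eq:taylor}
F=\eta_j^{-1/2}\sum_{l\ge0}\vartheta_j^{\,l}\;\E(R_{j,l}F),\qquad\vartheta_j(z)=\frac{z_2-\zeta_j}{\eta_j}.
\end{equation}
Note that $|\vartheta_j|\le1/100$ on $\D_j$.

\begin{lemma}\label{lem:base}
Let $1\le p<\infty$, and let $\mathsf a_j$ be finitely many bounded forms on $E$, all bilinear or all sesquilinear. Then the form $\sum_j\mathsf a_j(R_{j,l}F,R_{j,l'}G)$ on $H^2$ has $\Sch_p$ norm at most $C\,4^{l+l'}\big(\sum_j\|\mathsf a_j\|_{\Sch_p}^p\big)^{1/p}$, with $C$ independent of $l$ and $l'$.
\end{lemma}

\begin{proof}
Let $R^\sigma_{j,l}$ be obtained from $R_{j,l}$ by replacing $f_t$ with $(\eta_jt)^\sigma f_t$, and let $a=\re\sigma$. For $a>-\frac12$ the Cauchy--Schwarz inequality gives
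$$\|R^\sigma_{j,l}\|^2\lesssim(l!)^{-2}\int_0^\infty t^{2l+2a}e^{-2t}dt\lesssim16^l .$$
For $a>0$, apply Cauchy's estimates and the mean value inequality to $\mathbf F_\sigma(\zeta)=\int t^\sigma e^{it\zeta}f_t\,dt$ on the discs $|\zeta-\zeta_j|<\eta_j/2$. These discs have finite overlap, so Plancherel's theorem gives
$$\sum_j\|R^\sigma_{j,l}F\|^2\lesssim16^l\int_{\im\zeta>0}\|\mathbf F_\sigma(\zeta)\|^2(\im\zeta)^{2a-1}dA(\zeta)\lesssim16^l\|F\|^2 ,$$
where $dA$ is area measure. Consider the analytic family $\sum_j\mathsf a_j(R^\sigma_{j,l}F,R^\sigma_{j,l'}G)$, with $\bar\sigma$ in the second entry in the sesquilinear case. The two estimates show that, with norm $\lesssim4^{l+l'}$, it maps $\ell^1(\Sch_1)$ to $\Sch_1$ for $a>-\frac12$, and $\ell^\infty(\Sch_\infty)$ to $\Sch_\infty$ for $a>0$. This proves the case $p=1$. For $p>1$, interpolate between $a=-\frac14$ and $a=\frac1{4(p-1)}$.
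\end{proof}

\subsection{Toeplitz operators}
Since $\pO>2$, the next theorem and Theorem \ref{th:toep} together cover all exponents $0<p<\infty$.

\begin{theorem}\label{th:toepL}
Let $\Omega=\Lambda_n$, let $\mu$ be a positive Borel measure on $\D$, and let $2\le p<\infty$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $T_\mu\in\Sch_p(H^2)$.
\item[(ii)] $\tilde\mu\in L^p(d\la)$.
\item[(iii)] $\sum_Q\big(\mu(Q)/|Q|\big)^p<\infty$, the sum being over all Carleson boxes.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Corollary \ref{cor:ber}. For (ii)$\Rightarrow$(iii), integrate the $p$th power of (Q4) over $Q^+$ and sum. The sets $Q^+$ have finite overlap and the same $\la$-measure.

(iii)$\Rightarrow$(i). We bound $\|T_\mu\|_{\Sch_p}^p$ by the sum in (iii). By monotone convergence we may assume that $\mu$ has compact support in $\D$. Let $J_j:E\to L^2(\D_j,\mu)$ be given by $J_jv=\eta_j^{-1/2}\E v$. By \eqref{eq:Ekernel} the kernel of $J_jJ_j^*$ has modulus $\lesssim|K_{n/2}|$. So Lemma \ref{lem:tree} gives
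$$\|J_j^*J_j\|_{\Sch_p}^p=\|J_jJ_j^*\|_{\Sch_p}^p\lesssim\sum_{Q\subset\D_j}\big(\mu(Q)/|Q|\big)^p .$$
By \eqref{eq:taylor} and the Cauchy--Schwarz inequality,
$$T_\mu\le\sum_{l\ge0}2^{l+1}100^{-2l}\sum_jR_{j,l}^*J_j^*J_jR_{j,l}.$$
Apply Lemma \ref{lem:base} to each inner sum. The resulting series in $l$ converges.
\end{proof}

\subsection{Hankel and Ces\`aro-type operators}
We need one lemma for each direction.

\begin{lemma}\label{lem:Hupper}
If $4\le p<\infty$ and $\phi\in L^\infty_c$, then
$$\|\Ha[\phi]\|_{\Sch_p}^p\lesssim\sum_Q\Big(\frac1{|Q|}\int_Q|\phi|^2dV_0\Big)^{p/2}.$$
\end{lemma}

\begin{proof}
Let $S_j$ be the part of the right side coming from the boxes in $\D_j$.

For fixed $z\in\D$, with $h=h(z)$ and $\beta=y'/y_2$, consider the constant coefficient vector fields whose symbols are
$$X_1=h\xi_1,\quad X'=\sqrt{hy_2}\,(\xi'+\xi_1\beta),\quad X_2=y_2\big(\xi_2+2\beta\cdot\xi'+|\beta|^2\xi_1\big).$$
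They satisfy $X_1X_2-|X'|^2=\Da(y)\Da(\xi)$. If $P$ is a monomial in these fields, $PG(z)$ denotes the value at $z$ of the corresponding derivative of $G$, the coefficients being frozen at $z$. We give $X_1$ weight $1$, the components of $X'$ weight $\frac12$, and $X_2$ weight $0$. We need two estimates, both uniform in $j$.

\smallskip
(a) \emph{For every monomial $P$, the map $v\mapsto\eta_j^{-1/2}P\E v$ from $E$ to $L^2(\D_j,|\phi|^2dV_0)$ has $\Sch_p$ norm $\lesssim S_j^{1/p}$.}

Call this map $J$. The fields at $z$ are the images of the fields at $ie$ under an affine automorphism. Cauchy's estimates therefore give $|PG(z)|\lesssim\sup_{B_1(z)}|G|$ for holomorphic $G$. Apply this to \eqref{eq:Ekernel} in both variables and use Kor\'anyi's lemma. Since $|z_2-\bar w_2|\lesssim\eta_j$ within distance one of $\D_j$, the kernel of $JJ^*$ has modulus $\lesssim|K_{n/2}|$. Lemma \ref{lem:tree} with exponent $p/2$ gives (a).

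\smallskip
(b) \emph{If $P$ has weight $\omega>\frac{n-2}4$, then $v\mapsto\eta_j^{-1/2}P\E v$ is bounded from $E$ to $L^2(\D_j,dV_0)$.}

Fix $\xi$ with $\xi_2=|\xi'|^2/\xi_1$, and put $t=h\xi_1$ and $u=\sqrt{y_2/\xi_1}\,(\xi'+\xi_1\beta)$. Then
$$X_1=t,\quad X'=\sqrt t\,u,\quad X_2=|u|^2,\quad(y|\xi)=t+|u|^2 .$$
So the symbol of $P$ is $t^\omega\pi(u)$ for a polynomial $\pi$. For fixed $y_2$ we have $\Da^{-n/2}(y)\,dy_1dy'=y_2^{-1}t^{-n/2}dt\,du$. Plancherel's theorem in $(x_1,x')$ gives
$$\int_{\D_j}|P\E v|^2dV_0=\kappa\|v\|^2\int_{I_j}\frac{dx_2\,dy_2}{y_2}\int_0^\infty\!\!\int_{\R^{n-2}}t^{2\omega-\frac n2}|\pi(u)|^2e^{-2t-2|u|^2}du\,dt .$$
This is $\lesssim\eta_j\|v\|^2$, which proves (b).

\smallskip
Now insert \eqref{eq:taylor} in $\Ha[\phi](f,g)=\int\bar\phi\,\Da^n(y)\Box^n(fg)\,dV_0$. We get
$$\Ha[\phi](f,g)=\sum_{l,l'\ge0}\sum_j\mathsf a_{j,l+l'}(R_{j,l}f,R_{j,l'}g),$$
where
$$\mathsf a_{j,m}(v,v')=\eta_j^{-1}\int_{\D_j}\bar\phi\,\Da^n(y)\,\Box^n\big(\vartheta_j^{\,m}\,\E v\,\E v'\big)\,dV_0 .$$
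Every monomial of $(X_1X_2-|X'|^2)^n$ has weight $n$, and only $X_2$ acts on $\vartheta_j$. By Leibniz's rule, $\Da^n(y)\Box^n(\vartheta_j^{\,m}\E v\,\E v')$ is therefore a sum of a bounded number of terms
$$\psi\cdot P\E v\cdot P'\E v',$$
where $|\psi|\lesssim50^{-m}$ on $\D_j$ and the weights of $P$ and $P'$ add up to $n$. One of these two monomials has weight at least $n/2$. Apply (b) to that one and (a) to the other. This gives $\|\mathsf a_{j,m}\|_{\Sch_p}\lesssim50^{-m}S_j^{1/p}$. Lemma \ref{lem:base} and summation over $l,l'$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:Hlower}
If $\Ha_b$ is bounded, then $\mu_b(Q)/|Q|\lesssim\|\Ha_b(k_w,\cdot)\|^2$ for every box $Q$ and every $w\in Q^+$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an affine automorphism with $\gamma(ie)=w$. We have $(b\circ\gamma)^\sharp=b^\sharp\circ\gamma$ and $U_\gamma k_w=k_{ie}$. By (Q2), $\gamma^{-1}Q$ lies in a subset $X$ of $\D$ that is bounded in $\mathbb C^n$ and independent of $Q$ and $w$. In view of \eqref{eq:hz}, it is enough to prove that
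\begin{equation}\label{eq:local}
\int_X|\Box^nb|^2dV_{2n}\lesssim\|\Ha_b(k,\cdot)\|^2,\qquad k=k_{ie}.
\end{equation}
Let $\psi\in L^\infty_c$ vanish outside $X$, and put
$$G(z)=\int_\D K_M(z,w)\psi(w)\,dV_{2n}(w),\qquad g=G/k .$$
By Kor\'anyi's lemma $|g|\le C_\psi|K_n(\cdot,ie)|$, so $g\in H^2$. Likewise $\Box^nG\in A^1_n$. By \eqref{eq:repro},
$$\Ha_b(k,g)=[G,b]=\kappa\int\psi\,\overline{\Box^nb}\,dV_{2n}.$$
So \eqref{eq:local} follows by duality once we show that $\|g\|\lesssim\|\psi\|_{L^2(dV_{2n})}$.

The functions $G$ and $g$ are continuous up to $\R^n$, and $|k(x)|^{-1}\lesssim(1+|x|)^n$ there. Hence $\|g\|$ is controlled by the $L^2$ norms of the derivatives of order at most $n$ of the Fourier transform of $G|_{\R^n}$. This transform is
$$\kappa\,1_\Omega(\xi)\,\Da^n(\xi)\,\mathcal L\psi(\xi),\qquad\mathcal L\psi(\xi)=\int_Xe^{-i(\bar w|\xi)}\psi(w)\,dV_{2n}(w).$$
Since $\Da^n$ vanishes to order $n$ on $\partial\Omega$, these derivatives contain no boundary terms.

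For $\xi\in\Omega$, the polynomial $\Da^n(\xi+\cdot)$ is bounded by $\Da^n(\xi+e)$ on the fixed open set $\Omega\cap(e-\Omega)$. So all derivatives of $\Da^n$ at $\xi$ are $\lesssim\Da^n(\xi+e)$. Differentiating $\mathcal L\psi$ multiplies $\psi$ by monomials in $\bar w$, which are bounded on $X$. It therefore suffices to show that $\psi\mapsto\Da^n(\cdot+e)\mathcal L\psi$ is bounded from $L^2(X,dV_{2n})$ to $L^2(\Omega)$.

We estimate the adjoint. As $e^{-2(y|e)}\gtrsim1$ on $X$, Plancherel's theorem and \eqref{eq:gamma} give, for $f\in L^2(\Omega)$,
\begin{align*}
&\int_X\Big|\int_\Omega\Da^n(\xi+e)f(\xi)e^{i(z|\xi)}d\xi\Big|^2dV_{2n}(z)\\
&\qquad\lesssim\int_\Omega|f(\xi)|^2\Da^{2n}(\xi+e)\int_\Omega e^{-2(y|\xi+e)}\Da^{2n-\frac n2}(y)\,dy\,d\xi=\kappa\|f\|^2 .\qedhere
\end{align*}
\end{proof}

The next theorem, together with Theorems \ref{th:ces} and \ref{th:hankel}, covers all exponents $1\le p<\infty$.

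\begin{theorem}\label{th:hankelL}
Let $\Omega=\Lambda_n$, $b\in\B^\infty$ and $4\le p<\infty$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\Ha_b\in\Sch_p(H^2)$.
\item[(ii)] $T_b\in\Sch_p(H^2)$.
\item[(iii)] $\displaystyle\int_\D\Big(\int_\D|b^\sharp(z)|^2\,\Phi^{n/2}(z,w)\,d\la(z)\Big)^{p/2}d\la(w)<\infty$.
\item[(iv)] $\displaystyle\sum_Q\Big(\frac1{|Q|}\int_Q|\Box^nb|^2\,dV_{2n}\Big)^{p/2}<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:cestoep}, the equivalence of (ii), (iii) and (iv) is Theorem \ref{th:toepL} for the measure $\mu_b$ and the exponent $p/2$.

(iv)$\Rightarrow$(i). Let $\phi_m$ be the truncations of $b^\sharp$ to an exhaustion of $\D$ by compact sets. By Lemma \ref{lem:Hupper} and dominated convergence, $\Ha[\phi_m]$ is a Cauchy sequence in $\Sch_p$. Its limit is $\Ha_b$, as in the proof of Theorem \ref{th:hankel}.

(i)$\Rightarrow$(iv). The positive operator $A$ defined by $\langle Af,f\rangle=\|\Ha_b(f,\cdot)\|^2$ belongs to $\Sch_{p/2}$. By Lemma \ref{lem:Hlower}, $\mu_b(Q)/|Q|\lesssim\widetilde A$ on $Q^+$. Using (Q1), (Q2) and Corollary \ref{cor:ber}, we conclude that
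\[
\sum_Q\Big(\frac{\mu_b(Q)}{|Q|}\Big)^{p/2}\lesssim\int_\D\widetilde A^{\,p/2}\,d\la\lesssim\|\Ha_b\|_{\Sch_p}^p .\qedhere
\]
\end{proof}

\end{document}
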